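# One closure suffices: blow-ups of sheaves on stacks and reduced Gromov–Witten invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cobos Rabano, Mann, Manolache and Picciotto construct two universal blow-ups of an algebraic stack along a coherent sheaf, and use them to define reduced Gromov–Witten invariants in all genera. We obtain both blow-ups and both universal properties from one short proposition about invertible quotients. The proof needs no Grassmannian, Rees algebra or groupoid presentation, and it removes two hypotheses. We then recover the reduced invariants and give a formula for them in which no sheaf is desingularized.

## 1. Introduction

### Conventions

Stacks are algebraic. A *chart* is a smooth morphism from an affine scheme, and "locally" refers to charts. Uniqueness of a lift means uniqueness up to a unique 2-isomorphism over the base.

An open substack of $Y$ is *schematically dense* if no nonzero quasi-coherent ideal of $\mathcal O_Y$ vanishes on it. Equivalently, the only closed substack containing it is $Y$. For reduced $Y$ this means dense. A sheaf has *generic rank* $r$ if it is locally free of rank $r$ on a schematically dense open substack. On an integral stack this is the usual notion.

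A section is *torsion* if it is locally killed by a non-zero-divisor, and $F^{\rm tf}$ is $F$ modulo torsion. A sheaf is *diagonal* if all its Fitting ideals are locally principal.

### The theorem

**Theorem A.** *Let $F$ be a coherent sheaf of generic rank $r$ on an integral Noetherian stack $P$. There are integral Noetherian stacks and representable, proper, birational morphisms*
$$b:\mathrm{Bl}_FP\to P,\qquad \rho:\mathrm{Bl}^{HL}_FP\to P$$
*with the following properties.*

1. *The sheaf $(b^*F)^{\rm tf}$ is locally free of rank $r$. Every morphism of stacks $p:Y\to P$ with $(p^*F)^{\rm tf}$ locally free of rank $r$ lifts uniquely to $\mathrm{Bl}_FP$.*
2. *The sheaf $\rho^*F$ is diagonal of generic rank $r$. Every morphism of stacks $f:Y\to P$ with $f^*F$ diagonal of generic rank $r$ lifts uniquely to $\mathrm{Bl}^{HL}_FP$.*

This is [CMMP, Theorem 1.0.2] without its assumptions that $P$ has affine stabilizers and an integral presentation. We prove it in §2. Its application, the construction of reduced invariants [CMMP, Main result 1.0.1], is Theorem B in §3.

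### Previous work

For schemes and analytic spaces, part (1) is classical: one takes a closure in a Grassmannian [Ro, RG, OZ], or locally blows up a fractional ideal [OZ, Vil]. Oneto–Zatini [OZ] and Ståhl [St, §4] use the Plücker embedding to identify this closure with a closure in $\mathbb P(\bigwedge^rF)$. Part (2) goes back to Grivaux [G] and Hu–Li [HL], and is obtained by blowing up Fitting ideals. Hu and Li also define an Euler class on the main component of the space of stable maps.

For Artin stacks, [CMMP] constructs each blow-up on affine schemes and proves that it commutes with flat base change. It then glues along a groupoid and descends each universal property. De Deyn [D, §2] outlines a similar route for (1). Rydh [Ry] and McQuillan [M] prove more general flattening theorems. Xu [X] defines reduced invariants symplectically; we do not compare with those.

The shortest route to Theorem A previously known to me has two halves. For (1), carry out Rydh's suggestion [CMMP, Theorem 3.2.2 and Remark 5.1.1] and take the closure in a Grassmannian over the stack. For (2), use blow-ups of ideals on stacks and their universal property.

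### What is new

* **One argument proves both parts.** The route just described needs two constructions, each usually realized inside some $\mathbb P(G)$, and two universal properties. We use only $\mathbb P(G)$. The one-line formula $(*)$ below replaces the Grassmannian and its Plücker embedding, and it also principalizes all Fitting ideals at once.
* **Nothing is glued.** Flat base change for blow-ups is therefore not needed, and neither are the two extra hypotheses on $P$.
* **The invariants need no desingularization.** For GIT quotients they are integrals over a closure. For hypersurfaces, Theorem C expresses the reduced class, localized to the maps into the hypersurface, on a closure in a projective bundle.

The idea of taking a closure is Rossi's. Step (c) below is the argument Ståhl gives for schemes [St, §3]. Formula $(*)$ is a form of Cramer's rule. Theorem C is modelled on the conormal description of Chern–Mather classes [Sa, Ke].

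## 2. Proof of Theorem A

We use three elementary facts.

**(P)** For a coherent sheaf $G$ on $P$, let $\mathbb P(G)$ classify morphisms $t:T\to P$ together with an invertible quotient of $t^*G$. Its base change to a scheme $T$ is the proper $T$-scheme $\operatorname{Proj}\operatorname{Sym}t^*G$ [EGA, 4.2.3, 5.5.3]. So $\mathbb P(G)$ is algebraic, and $\mathbb P(G)\to P$ is representable and proper. It is an isomorphism where $G$ is invertible.

**(F)** Fitting ideals commute with base change, so they are defined on stacks. For $f:Y\to P$, the ideal $\mathrm{Fitt}_j(f^*F)$ is the image of $f^*\mathrm{Fitt}_j(F)\to\mathcal O_Y$. The ideal $\mathrm{Fitt}_j(F)$ is the unit ideal where $F$ is generated by $j$ sections, and is zero where $F$ is locally free of rank $>j$.

**(T)** On a reduced Noetherian stack, a locally free quotient $Q$ of rank $r$ of a coherent sheaf $F$ of generic rank $r$ equals $F^{\rm tf}$. Indeed, $Q$ is torsion-free and the kernel vanishes on a dense open. On a chart, the annihilator of the kernel lies in no minimal prime, so it contains a non-zero-divisor.

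**Proposition.** *Let $F_1,\dots,F_\ell$ be coherent sheaves on an integral Noetherian stack $P$. Suppose they are locally free of ranks $r_1,\dots,r_\ell$ on a nonempty open $U\subset P$. Put*
$$G=\textstyle\bigwedge^{r_1}F_1\otimes\dots\otimes\bigwedge^{r_\ell}F_\ell .$$
*Let $B$ be the reduced closure of $\mathbb P(G)|_U\cong U$ in $\mathbb P(G)$, with projection $b:B\to P$.*

*(a) The stack $B$ is integral and Noetherian. The morphism $b$ is representable, proper, and an isomorphism over $U$.*

*(b) Each $(b^*F_j)^{\rm tf}$ is locally free of rank $r_j$.*

*(c) Let $p:Y\to P$ be a morphism with $p^{-1}(U)$ schematically dense. If each $p^*F_j$ has a locally free quotient $Q_j$ of rank $r_j$, then $p$ lifts uniquely to $B$.*

*Proof.* (a) The stack $B$ is reduced and is the closure of an irreducible substack. The rest follows from (P).

(b) Work near a point of a chart of $B$, and trivialize the tautological quotient of $b^*G$. This gives a surjection $b^*G\to\mathcal O$. Tensor products of pure wedges generate $b^*G$, so one of them maps to a unit at our point. After shrinking the chart and rescaling the trivialization, it maps to $1$.

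Fix $j$, write $r=r_j$, and hold the other factors of this tensor fixed. We obtain an alternating $r$-form $\omega$ on $b^*F_j$ and sections $x_1,\dots,x_r$ with $\omega(x_1,\dots,x_r)=1$. Define
$$\theta:b^*F_j\to\mathcal O^{r},\qquad \theta(x)_i=\omega(x_1,\dots,x_{i-1},x,x_{i+1},\dots,x_r).\tag{$*$}$$
Then $\theta(x_1),\dots,\theta(x_r)$ is the standard basis, so $\theta$ is onto. By (T), $(b^*F_j)^{\rm tf}\cong\mathcal O^r$ on this chart.

(c) The invertible quotient $\bigotimes_j\det Q_j$ of $p^*G$ defines a lift $Y\to\mathbb P(G)$. The preimage of $B$ is a closed substack containing $p^{-1}(U)$, so it is $Y$.

Since $b$ is representable and separated, the equalizer of two lifts is a closed substack of $Y$. It also contains $p^{-1}(U)$, so it is $Y$. ∎

*Proof of Theorem A.* Let $U\subset P$ be the locus where the fibre dimension of $F$ takes its minimum value $r$. It is open and nonempty. Since $P$ is reduced, $F|_U$ is locally free.

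**(1)** Let $\mathrm{Bl}_FP$ be the stack $B$ for the single sheaf $F$. By the Proposition, we need only show that $p^{-1}(U)$ is schematically dense whenever $(p^*F)^{\rm tf}$ is locally free of rank $r$.

The torsion of $p^*F$ is then locally a direct summand, so it is finitely generated. On a small chart it is therefore killed by a single non-zero-divisor $a$. The open set $D(a)$ maps into $U$, and an ideal vanishing on $D(a)$ is zero. This proves the density.

**(2)** By (F) and reducedness, $\mathrm{Fitt}_j(F)=0$ for $j<r$. By quasi-compactness, there is an $n$ with $\mathrm{Fitt}_j(F)=\mathcal O_P$ for $j>n$. Let $\mathrm{Bl}^{HL}_FP$ be the stack $B$ for the sheaves
$$I_j=\mathrm{Fitt}_j(F),\qquad r\le j\le n,$$
all of which equal $\mathcal O$ on $U$.

The map $\rho^*I_j\to\mathcal O_B$ factors through $(\rho^*I_j)^{\rm tf}$, which is invertible by (b). Its image $\mathrm{Fitt}_j(\rho^*F)$ is thus locally principal. So $\rho^*F$ is diagonal, and it has generic rank $r$ by (a).

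Now let $f^*F$ be diagonal of generic rank $r$. Then $f^{-1}(U)$ is schematically dense. For $r\le j\le n$, the annihilator of the locally principal ideal $\mathrm{Fitt}_j(f^*F)$ vanishes on $f^{-1}(U)$, so it is zero. Hence $\mathrm{Fitt}_j(f^*F)$ is an invertible quotient of $f^*I_j$, and (c) applies. ∎

## 3. Reduced invariants

We now work over $\mathbb C$, with rational Chow groups. A *desingularization* of a coherent sheaf $F$ on an integral stack is a proper birational morphism $p$, of Deligne–Mumford type and with integral source, such that $(p^*F)^{\rm tf}$ is locally free.

### Setting

Let $\overline M$ be one of the following proper Deligne–Mumford stacks.

**(i)** The stack $\overline{\mathcal M}_{g,n}(\mathbb P^N,d)$, with $d\ge0$ and $d>2g-2$. Let $P$ parametrize prestable marked curves $C$ with a line bundle $L$ of degree $d$, and put $W=L^{\oplus(N+1)}$.

**(ii)** The stack $\overline{\mathcal Q}^{\epsilon}_{g,n}(V/\!\!/\Gamma,\beta)$ of stable quasimaps [CKM]. Here $V$ is a representation of a reductive group $\Gamma$, the group acts freely on $V^s=V^{ss}\ne\emptyset$, and the quotient is proper. Let $P$ parametrize prestable marked curves with a $\Gamma$-bundle of class $\beta$, and let $W$ be the associated bundle with fibre $V$. As in [CMMP, §8.2], assume $H^1(C,W)=0$ for all these quasimaps with $C$ smooth.

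In (i), the same vanishing follows from the degree bound. In both cases $P$ is smooth, and $\overline M$ is open in the stack over $P$ of sections of $W$ [CL, CKM]. Replace $P$ by a finite type open containing the image of $\overline M$. Treating its connected components separately, we may assume that $P$ is integral.

Let $M^{\rm sm}\subset\overline M$ be the locus of smooth domains. Its reduced closure $M$ is the *main component*. We assume it is nonempty, since otherwise all the invariants are zero.

### Standard tools

**(D) Duality.** Let $W$ be a vector bundle on a family of nodal curves $\pi:C\to S$. Locally on $S$, the complex $R\pi_*W$ is represented by a map of vector bundles $\phi:E^0\to E^1$, compatibly with base change. By relative duality,
$$D(W):=R^1\pi_*(W^\vee\otimes\omega_\pi)=\operatorname{coker}\phi^\vee .$$
For every $T\to S$, there is a natural identification [CL, Proposition 2.2]
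$$\operatorname{Hom}(D(W)_T,\mathcal O_T)=H^0(C_T,W_T).$$
Where the fibrewise $H^1$ vanishes, $D(W)$ is locally free of rank $\chi(W)$.

**(E) Localized Euler classes.** A section $s$ of a vector bundle $E$ on an integral Deligne–Mumford stack $Y$ of finite type defines a class
$$\mathbf e(E,s)=0_E^![Y]\in A_{\dim Y-\operatorname{rk}E}(Z(s)).$$
It commutes with flat pullback, and $h_*\mathbf e(h^*E,h^*s)=\mathbf e(E,s)$ for $h$ proper and birational. If $E$ is a subbundle of $H$, then $\mathbf e(H,s)=c_{\rm top}(H/E)\cap\mathbf e(E,s)$. See [Fu, Theorems 6.2, 6.3 and §14.1], and [Vis, Kr] for stacks.

### The construction

In case (i), let $X\subset\mathbb P^N$ be a smooth hypersurface of degree $k$. Put
$$Z=M\times_{\overline M}\overline{\mathcal M}_{g,n}(X,d),\qquad F_X=D(L^{\otimes k})|_M,\qquad e=kd+1-g .$$
By (D), $F_X$ is locally free of rank $e$ on $M^{\rm sm}$.

**Theorem B.**

*(a) In both cases, $M$ is integral of the virtual dimension of $\overline M$. Let $p:\widetilde P\to P$ desingularize $F=D(W)$, and let $\widetilde M$ be the reduced closure of the smooth-domain locus in $\overline M\times_P\widetilde P$. Then $\widetilde M$ is smooth over $\widetilde P$, and is proper and birational over $M$.*

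*(b) Let $h:M'\to M$ desingularize $F_X$. The sheaf $E'=\pi_*L^{\otimes k}$, formed on $M'$, is a vector bundle of rank $e$. The equation of $X$ defines a section $s'$ of $E'$ with zero stack $h^{-1}(Z)$. The class*
$$[Z]^{\rm red}:=h_*\mathbf e(E',s')\in A_{\dim M-e}(Z)$$
*does not depend on $h$.*

*Proof.* (a) By (D), $\overline M$ is open in $\operatorname{Spec}\operatorname{Sym}F$. Let $P_0\subset P$ be the open where $C$ is smooth and $H^1(C,W)=0$. Then $M^{\rm sm}=\overline M|_{P_0}$ is open in a vector bundle over $P_0$. So $M$ is integral of dimension $\dim P+\chi(W)$, which is the virtual dimension.

Inside $\operatorname{Spec}\operatorname{Sym}p^*F$, form the intersection
$$(\overline M\times_P\widetilde P)\ \cap\ \operatorname{Spec}\operatorname{Sym}\big((p^*F)^{\rm tf}\big).$$
It is closed in the first stack, hence proper over $\overline M$. It is open in the second, which is a vector bundle over $\widetilde P$. Over $P_0$ the sheaf $p^*F$ has no torsion, so the intersection contains the whole smooth-domain locus as a nonempty open. It is therefore integral, smooth over $\widetilde P$, and equal to $\widetilde M$.

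Over the dense open of $P_0$ where $p$ is an isomorphism, $\widetilde M$ and $M$ coincide. This common part is nonempty because $M^{\rm sm}\to P$ is open. Thus $\widetilde M$ maps properly and birationally onto $M$.

(b) The equation of $X$ gives a section of $L^{\otimes k}$ on the universal curve. By (D), this is a homomorphism $\sigma:F_X\to\mathcal O_M$. A morphism $T\to M$ factors through $Z$ exactly when $\sigma_T=0$.

Put $Q'=(h^*F_X)^{\rm tf}$. Since $\mathcal O_{M'}$ is torsion-free, (D) gives $E'=(h^*F_X)^\vee=Q'^\vee$, and $h^*\sigma$ factors as
$$h^*F_X\twoheadrightarrow Q'\xrightarrow{\ s'\ }\mathcal O_{M'}.$$
Surjections survive base change, so $Z(s')=h^{-1}(Z)$.

Let $Q_0,s_0$ be the same data on $\mathrm{Bl}_{F_X}M$. By Theorem A, $h$ lifts to a proper birational morphism $h':M'\to\mathrm{Bl}_{F_X}M$. By (T), $h'^*Q_0=Q'$, and hence $h'^*s_0=s'$. By (E), $h'_*\mathbf e(E',s')=\mathbf e(Q_0^\vee,s_0)$. Pushing forward to $Z$ proves the independence. ∎

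The **reduced invariants** of a GIT quotient and of a hypersurface are, respectively,
$$\int_{[M]}\prod_i\mathrm{ev}_i^*\gamma_i\qquad\text{and}\qquad\int_{[Z]^{\rm red}}\prod_i\mathrm{ev}_i^*\gamma_i .$$
The $\gamma_i$ are arbitrary classes on the target. In the second case they need not come from $\mathbb P^N$.

### Agreement with [CMMP]

For GIT quotients, [CMMP] integrates over $[\widetilde M]$, which pushes forward to $[M]$ by (a).

For hypersurfaces, [CMMP] integrates over $\mathbf e(E',s')$ with $M'=\widetilde M$. If $\widetilde P$ also desingularizes $D(L^{\otimes k})$, then $\widetilde M\to M$ desingularizes $F_X$ by (T). So this class pushes forward to $[Z]^{\rm red}$ by (b). Remark 2 in §5 discusses this condition on $\widetilde P$.

In both cases, the projection formula shows that the numbers agree with ours and do not depend on $\widetilde P$.

Either blow-up in Theorem A may be used, because a diagonal sheaf $F$ on an integral Noetherian stack has $F^{\rm tf}$ locally free. This is Lipman's lemma [L], whose proof we recall. Choose local generators $x_1,\dots,x_n$. After shrinking and renumbering, $\mathrm{Fitt}_r(F)$ is generated by one $(n-r)$-minor $\Delta$ of the relation matrix, involving $x_{r+1},\dots,x_n$. It is generically a unit, hence a non-zero-divisor. Cramer's rule gives
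$$\Delta x_i=\sum_{j\le r}\Delta_{ij}x_j\qquad(i>r),$$
where each $\Delta_{ij}$ is an $(n-r)$-minor up to sign, hence divisible by $\Delta$. So $x_1,\dots,x_r$ generate $F^{\rm tf}$. They are a basis because the generic rank is $r$.

Finally, [CMMP, §7.5] diagonalizes $R^1\pi_*L^{\otimes k}=\operatorname{coker}\phi$. This also diagonalizes $D(L^{\otimes k})=\operatorname{coker}\phi^\vee$, since $\phi$ and $\phi^\vee$ have the same minors.

## 4. The reduced class without desingularization

On $M$, the complex $R\pi_*L^{\otimes k}$ has a global representative $\phi:E^0\to E^1$ [B, Proposition 5; HL, §6]. Put $m=\operatorname{rk}E^1$. The equation of $X$ gives a section $s$ of $E^0$ with $\phi(s)=0$ and $Z(s)=Z$.

Over $M^{\rm sm}$ the map $\phi$ is onto, so we can form the reduced closure
$$\Lambda=\overline{\mathbb P(E^1\oplus\mathcal O)|_{M^{\rm sm}}}\ \subset\ \mathbb P(E^0\oplus\mathcal O).$$
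Let $q:\Lambda\to M$ be the projection, and consider the vector bundle
$$H=\ker\big(q^*E^0\oplus\mathcal O\to\mathcal O(1)\big).$$
The image of $(s,0)$ in $\mathcal O(1)$ vanishes over $M^{\rm sm}$, hence on all of $\Lambda$. So $s$ is a section of $H$, with zero stack $q^{-1}(Z)$.

**Theorem C.** $\quad[Z]^{\rm red}=(-1)^m\,q_*\mathbf e(H,s)$.

*Proof.* Let $h:M'\to M$ be any desingularization of $F_X$. Dualizing the surjection $h^*(E^0)^\vee\to Q'$ makes $E'$ a subbundle of $h^*E^0$. The quotient $I$ has rank $m$ and equals $h^*E^1$ over $M^{\rm sm}$. The projective bundle $q':\mathbb P(I\oplus\mathcal O)\to M'$ therefore maps properly and birationally onto $\Lambda$.

On this projective bundle there is an exact sequence
$$0\to E'\to H\to H'\to0,\qquad H'=\ker\big(I\oplus\mathcal O\to\mathcal O(1)\big),$$
and $s$ is the image of $s'$. By (E),
$$q_*\mathbf e(H,s)=h_*q'_*\big(c_m(H')\cap q'^*\mathbf e(E',s')\big).$$
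Put $\xi=c_1(\mathcal O(1))$. Then $c_m(H')=\sum_{i=0}^m c_{m-i}(I)(-\xi)^i$. The fibres of $q'$ are $\mathbb P^m$, so only the term $i=m$ survives pushforward. The right side is thus $(-1)^mh_*\mathbf e(E',s')$. ∎

Neither the definition of $q_*\mathbf e(H,s)$ nor this computation uses Theorem A. So one can take Theorem C as the definition of the reduced class. The computation then gives a second proof that all desingularizations yield the same invariants.

## 5. Two remarks on the hypotheses

**Remark 1.** Generic rank is defined in [CMMP] only in the integral case. For non-reduced $Y$, Theorem A(2) would be false with topological density in place of schematic density.

Take $P=\mathbb A^2$ and let $F$ be the structure sheaf of the origin, so that $\mathrm{Bl}^{HL}_FP$ is the usual blow-up. Map $Y=\operatorname{Spec}\mathbb C[x,y]/(xy,y^2)$ to $P$ by $(x,0)$. The pullback of $F$ is diagonal and vanishes at the generic point. However, the slopes $0$ and $y$ give two different lifts.

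**Remark 2.** In [CMMP, §7.4], the second condition on $\widetilde P$ is phrased using the dual sheaf $\pi_*L^{\otimes k}=D(L^{\otimes k})^\vee$. The independence proof there uses that $\pi_*L^{\otimes k}$ is a vector bundle on $\widetilde M$ whose formation commutes with further modification.

That property is equivalent to the hypothesis of Theorem B(b). One direction is in the proof of (b). Conversely, suppose it holds. Let $K$ be the pullback of $F_X$ to $\widetilde M$, and let $b:\mathrm{Bl}_K\widetilde M\to\widetilde M$. Then $K\to K^{\vee\vee}$ pulls back to the surjection $b^*K\to(b^*K)^{\rm tf}$. Since $b$ is surjective, $K\to K^{\vee\vee}$ is onto, and (T) shows that $K^{\rm tf}$ is locally free.

We make no claim for modifications without this property. By Theorem A, every modification is dominated by one that has it. For general sheaves, local freeness of the dual alone is not enough. If $\mathfrak m$ is the ideal of a point of $\mathbb P^2$, then $(\mathfrak m^{\oplus2})^\vee$ is trivial. On the blow-up, with exceptional curve $C$, the dual of the pullback is $\mathcal O(C)^{\oplus2}$, whose Euler number is $-1$.
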